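\documentclass{article}
\usepackage{times,amsmath,amsthm,fullpage}

\newcommand{\opt}{\textnormal{\sc opt}}
\newcommand{\optbar}{\overline{\opt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Analyzing Dynamic Weighted Edge Coloring using One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Routing in a multirate Clos network amounts to coloring weighted edges as
they arrive and depart, so that no color carries more than unit weight at any
vertex. Ngo, Rudra, Le and Nguyen called this problem {\sc dynamic weighted
edge coloring}, and obtained competitive ratio $5.6355$ for it from a division
of the weights into five classes and a linear program.

We give a simpler proof of their theorem. The algorithm is First Fit, with a
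separate list of colors for the edges heavier than $1/2$. The analysis rests on
a single inequality about the lightest edge that each color ever receives.
It gives the ratio $5+\frac32\ln\frac32<5.6082$, with no additive constant.
Hence $5.6082n$ middle crossbars make the Clos network $C(n,m,r)$ multirate
wide-sense nonblocking.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The three-stage network of Clos \cite{Clos} is a standard way to build a large
switch from small crossbars. In the multirate environment \cite{MT},
connections of different bandwidths share its links. The design question is how
many middle crossbars are needed to serve every request, when connections come
and go and none may be rerouted. With $n$ ports on each outer crossbar, Gao and
Hwang \cite{GH} showed that $5.75n$ are enough, and Tsai, Wang and Hwang
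\cite{TWH} showed that large networks need at least $3n-2$.

Ngo, Rudra, Le and Nguyen \cite{NRLN} abstracted the question as {\sc dynamic
weighted edge coloring} ({\sc dwec}), which also contains the {\sc dynamic bin
packing} problem of Coffman, Garey and Johnson \cite{CGJ}. They gave an
algorithm with competitive ratio $5.6355$ \cite[Theorem~3.4]{NRLN}, and deduced
that $5.6355n+4$ middle crossbars suffice \cite[Corollary~3.5]{NRLN}. These are
the two statements reproved here; their paper also treats multilog networks,
which are a separate subject. Their algorithm keeps one palette for each weight
class, enlarges the palettes as the traffic grows, and lets edges overflow from
one palette to the next. Each class needs its own blocking argument, and a linear
program then fixes the palette sizes. The calculation is written out for four
classes, where it gives $5.675$ up to an additive constant. The ratio $5.6355$ is
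attributed to the same calculation with a fifth class.

This paper shows that the edges of weight at most $1/2$ need no classes at all.
They are colored by plain First Fit, and the analysis has two steps.
\begin{itemize}
\item For each color, take the lightest edge that ever received it, and add up
the weight at the two ends of that edge at the moment it arrived.
\item The resulting inequality says that the partial sums of these least weights
grow geometrically from the $3n$-th color on. The sums can grow only by a factor
of $3/2$ in all, so there are few further colors.
\end{itemize}
The proof takes half a page and uses no outside result. It also gives a smaller
ratio and removes the additive constant.

The ingredients have earlier sources. First Fit with the items above $1/2$ kept
apart is the rule that Coffman, Garey and Johnson \cite{CGJ} proved
$2.788$-competitive for dynamic bin packing. The idea that First Fit admits only
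large items into late bins is theirs too, and their bound also involves a
logarithm. Correa and Goemans \cite{CG} applied the same rule to weighted edge
coloring. The two estimates we use for the load of a blocking color occur, class
by class, in the linear program of \cite{NRLN}. What is added here is the
reduction of the whole analysis to the one recurrence
\eqref{eqn:key}.\footnote{The descriptions of the algorithms and arguments inside
\cite{CGJ} and \cite{CG} are from memory. No proof below depends on them.}

Smaller bounds are known for related models. When edges only arrive, Correa and
Goemans \cite{CG} use $5n$ colors; see also \cite{Epstein,Sannyasi}. That bound
does not survive departures, as Example~\ref{ex:departures} shows. For the
offline problem, see Gajjala and Khan \cite{GK}.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:results}
defines {\sc dwec}, proves the theorem and its corollary, and ends with the
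example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

\subsection{The multirate environment}

Every input, output and internal link of a network has capacity $1$. A
\emph{request} names an input, an output and a \emph{rate} $w\in(0,1]$, where
both ports must have at least $w$ units of capacity left. It has to be routed on
one path without overloading a link, and it keeps that path until it departs.
The network is \emph{wide-sense nonblocking} (WSNB) if some routing algorithm
serves every request, whatever the sequence of arrivals and departures.

We call a rate or a weight \emph{heavy} if it exceeds $1/2$, and \emph{light}
otherwise.

\subsection{The symmetric Clos network}

The network $C(n,m,r)$ has $r$ input crossbars with $n$ inputs each, $r$ output
crossbars with $n$ outputs each, and $m$ middle crossbars. One link joins each
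middle crossbar to each input crossbar and to each output crossbar. Routing a
request from input crossbar $I$ to output crossbar $O$ therefore means choosing a
middle crossbar whose links to $I$ and to $O$ both have room.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results on Dynamic Coloring and the Clos Networks}
\label{sec:results}

\subsection{A warm-up example}

\begin{ex}[$6n$ middle crossbars]
\label{ex:warmup}
Serve the heavy and the light requests with disjoint sets of middle crossbars,
and consider a new request from $I$ to $O$. If it is heavy, at most $2n-2$ other
heavy requests use $I$ or $O$, so $2n-1$ crossbars are enough. This is Clos's
count. If it is light, each crossbar that blocks it carries more than $1/2$ on
its link to $I$ or to $O$. The existing rates at $I$ and $O$ total less than
$2n$, so $4n$ crossbars are enough.
\end{ex}

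The second count is wasteful for First Fit. A late crossbar receives only fairly
large light requests, and it takes two of them to block it.

\subsection{The {\sc dwec} problem and First Fit}

\begin{defn}[{\sc dwec} \cite{NRLN}]
Fix a simple \emph{base graph}, and let $G_0$ be the edgeless graph on its
vertices. At each time $t\geq1$, the multigraph $G_t$ is obtained from $G_{t-1}$
either by deleting an edge or by adding a copy of a base edge with a weight in
$(0,1]$. An edge must be colored when it arrives, and is never recolored. The
\emph{load} of a color at a vertex is the total weight of the edges of that color
at that vertex. All loads must stay at most $1$.

Let $\opt(t)$ be the least number of colors in such a coloring of $G_t$, and let
$\optbar(t)=\max_{i\leq t}\opt(i)$. An algorithm has \emph{competitive ratio}
$\rho$ if, for every input and every $t$, it has used at most
$\rho\cdot\optbar(t)$ different colors up to time $t$.
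\end{defn}

\begin{itemize}
\item {\bf The Two-List First Fit Algorithm.} Keep two disjoint lists of colors,
one for heavy edges and one for light edges, each numbered $1,2,\dots$. An
arriving edge $uv$ of weight $w$ receives the first color in its list whose load
is at most $1-w$ at both $u$ and $v$.
\end{itemize}

\begin{thm}
\label{thm:main}
Two-List First Fit has competitive ratio $\rho=5+\frac32\ln\frac32<5.6082$ for
{\sc dwec}. More precisely, let $n$ be a positive integer such that, at all
times up to $t$,
\begin{equation}
\text{every vertex has total weight at most $n$ and at most $n$ heavy edges.}
\tag{$*$}\label{eqn:star}
\end{equation}
Then up to time $t$ the algorithm uses only the first $2n-1$ heavy colors and
the first $\lfloor(\rho-2)n\rfloor$ light colors.
\end{thm}

\begin{proof}
At any vertex, one color holds weight at most $1$ and at most one heavy edge.
So \eqref{eqn:star} holds with $n=\optbar(t)$, and it suffices to prove the
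second statement.

An arriving heavy edge meets at most $2n-2$ other heavy edges. Hence one of the
first $2n-1$ heavy colors is absent from both of its ends.

Let $3n+J$ be the last light color used up to time $t$. We may assume $J\geq1$.
First Fit never skips an unused color, so for $1\leq j\leq J$ we can let
$a_j\leq 1/2$ be the least weight of an edge that received light color $3n+j$ up
to time $t$.

Fix $j$, and consider the moment just after an edge $uv$ of weight $a_j$ received
color $3n+j$. Every earlier light color was refused, so it has load greater than
$1-a_j\geq1/2$ at $u$ or at $v$. A load greater than $1/2$ takes at least two
light edges, so for color $3n+i$ with $1\leq i<j$ this load is at least $2a_i$.
The edge $uv$ itself puts $a_j$ on each of its ends. The weights at $u$ and $v$
total at most $2n$, and therefore
\[
  3n(1-a_j)+2(a_1+\dots+a_{j-1})+2a_j\;\leq\;2n .
\]
With $s_0=n$ and $s_j=n+2(a_1+\dots+a_j)$, this reads
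\begin{equation}
  s_j\leq 3n\,a_j \qquad (1\leq j\leq J).
\label{eqn:key}
\end{equation}
It follows that
$s_{j-1}=s_j-2a_j\leq\left(1-\frac{2}{3n}\right)s_j\leq e^{-2/(3n)}s_j$, and also
that $s_J\leq 3n/2$. Thus
\[
  n=s_0\;\leq\; e^{-2J/(3n)}\,s_J\;\leq\; e^{-2J/(3n)}\cdot\frac{3n}{2}.
\]
So $J\leq\frac{3n}{2}\ln\frac32$, that is, $3n+J\leq(\rho-2)n$.
\end{proof}

\begin{cor}
\label{cor:clos}
If $m\geq\lfloor\rho n\rfloor-1$, and in particular if $m\geq5.6082n$, then
$C(n,m,r)$ is multirate WSNB.
\end{cor}

\begin{proof}
Take the input and output crossbars as vertices, and view a request of rate $w$
as an edge of weight $w$ between its two crossbars. A crossbar has $n$ ports,
and each port carries total rate at most $1$ and at most one heavy request. Hence
\eqref{eqn:star} always holds. By Theorem~\ref{thm:main}, the algorithm chooses
only from a fixed set of
$2n-1+\lfloor(\rho-2)n\rfloor=\lfloor\rho n\rfloor-1$ colors. Assign each of them
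its own middle crossbar, and route every request through the crossbar of its
color. The load of a color at a vertex is the total rate on the corresponding
link, so no link is overloaded.
\end{proof}

\begin{rmk}
The cut at $3n$ is only a convenience. For an integer $K$ with $2n<K\leq4n$, the
same proof with $K$ in place of $3n$ and $s_0=K-2n$ bounds the number of light
colors by $K+\frac K2\ln\frac{K}{2K-4n}$. The choice $K=\lceil14n/5\rceil$ gives
at most $5.584n+O(1)$ colors in all.
\end{rmk}

\subsection{The effect of departures}

The following example is not needed for the results above. It shows that the
bound $5n$ for the arrival-only model cannot replace Theorem~\ref{thm:main}:
with departures, the ratio of Two-List First Fit is at least $41/8$.

\begin{ex}
\label{ex:departures}
Let $n$ be a multiple of $24$, and let $\epsilon\leq1/(4n)$ be a power of $1/2$.
Every edge below joins two different components, so each $G_t$ is a simple
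forest. All weights are powers of $1/2$, and no vertex ever has total weight
above $n+1$. The edges at one vertex then pack into $n+1$ unit bins, in order of
decreasing weight. On a forest these packings combine into a coloring, by
renaming bins from each root outwards. Hence $\optbar(t)\leq n+1$ throughout.

\emph{Preparing a vertex.} A new vertex $x$ can be given any loads
$\ell_1,\dots,\ell_{2n}\in[0,1]$ in the first $2n$ light colors, provided they
are multiples of $\epsilon$ with sum at most $n+\frac12$. Only edges of weight
$\epsilon$ are used. For $0\leq c\leq n$, call the center of a new star with
$c/\epsilon$ such edges a \emph{$c$-blocker}; exactly its colors $1,\dots,c$ are
full. Join $x$ to $n/\epsilon$ different $n$-blockers, which fills colors
$n+1,\dots,2n$ at $x$, and delete the surplus edges. Then, for each
$1\leq c\leq n$, join $x$ to $\ell_c/\epsilon$ different $(c-1)$-blockers.

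\emph{Edges of weight $1/4$.} Prepare $z$ with load $\frac34+\epsilon$ in colors
$\frac{4n}3+1,\dots,2n$. Join it by edges of weight $1/4$ to $2n$ different
vertices, each prepared with load $\frac34+\epsilon$ in colors
$1,\dots,\frac{4n}3$. These edges fill colors $2n+1,\dots,\frac{5n}2$ at $z$.
Delete one edge from each of these colors, and all edges of weight $\epsilon$ at
$z$. The weight left at $z$ is $3n/8$.

\emph{Edges of weight $1/2$.} Join $z$ by edges of weight $1/2$ to $5n/4$
different vertices, each prepared with load $\frac12+\epsilon$ in colors
$1,\dots,2n$. The first $5n/2$ colors all refuse these edges, so they fill $5n/8$
more. In all, $25n/8$ light colors have been used.

\emph{Edges of weight $1$.} Using edges of weight $1$, build $n$ new stars with
$n$ edges each, and join a new vertex to their centers. This uses $2n$ heavy
colors, for a total of $41n/8$ colors.
\end{ex}

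\end{document}
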